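# A Sharp Holographic Bound on the Reynolds Number of the Magnetized QGP

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

McInnes obtained a holographic upper bound on the Reynolds number $Re$ of the Quark-Gluon Plasma (QGP) in central collisions. He also found numerically, in a model with two spatial dimensions, that this bound rises steeply with the magnetic field. We derive upper bounds valid at every field strength, in three spatial dimensions, for Einstein–Maxwell–scalar duals with arbitrary potentials and couplings. The bounds depend on a single parameter $\lambda$, proportional to $B^2/Ts$. The null energy condition gives $Re/Re_0\le(1+\pi^2\lambda/9)^{3/2}$. If the potential nowhere exceeds its ultraviolet value, we prove that the largest possible $Re/Re_0$ is exactly that of the $\mathcal N=4$ plasma, and that it is less than $1+\pi^2\lambda/6$; the coefficient cannot be reduced. We also prove that the magnetic brane dual to that plasma exists and is unique for every $B/T^2$, and that its Reynolds number increases strictly with $B$. With a QCD normalization of the current, and a gauge kinetic function bounded by its ultraviolet value, the field can raise $Re$ by at most about 2% at RHIC and 40% at the LHC.

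## 1. Two Reynolds Numbers for a Magnetized Plasma

An isotropic plasma dual to Einstein gravity has $\eta/s=1/4\pi$ [1]. The character of a particular flow, however, depends on the Reynolds number

$$Re=\frac{u\delta}{\nu},\tag{1}$$

where $u$ and $\delta$ are a typical velocity and length, and $\nu$ is the kinematic viscosity. For heavy-ion collisions one may take $u\approx0.4$ and $\delta\approx5$ fm [2].

McInnes [3] proposed computing $Re$ holographically. He took $\nu=\eta/\rho$, with $\rho$ the energy density, and obtained $Re\lesssim20$ for central RHIC collisions. For peripheral collisions he used a four-dimensional dilatonic black hole [4]. Numerically, the magnetic field then raised $Re$ by factors of up to 3.4 at RHIC and 8.2 at the LHC. Vorticity and chemical potential were considered later in the same spirit [5]. These results concern particular models, and the magnetic one describes a fluid in two spatial dimensions. We ask how large $Re$ can be in three dimensions, *whatever the model*.

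Let the field point along $y$, so that $(x,z)$ is the reaction plane. There are two relevant shear viscosities: $\eta_\perp$ for shear within the plane, and $\eta_\parallel$ for a flow along $y$ that varies across it. For Einstein–Maxwell–scalar duals they are known [6–9] to be

$$\frac{\eta_\perp}{s}=\frac1{4\pi},\qquad \frac{\eta_\parallel}{s}=\frac1{4\pi Q_h},\tag{2}$$

where $Q_h$ is the horizon value of $Q\equiv g_{xx}/g_{yy}$, normalized so that $Q=1$ at the boundary.

The inertia of a relativistic fluid is $\rho+p$, so we divide by this rather than by $\rho$. We take the chemical potential to vanish, so that $\rho+p_\parallel=Ts$. Momentum along the field is conserved, and it diffuses across the field lines with diffusivity

$$\nu=\frac{\eta_\parallel}{\rho+p_\parallel}=\frac1{4\pi TQ_h}.\qquad\text{Hence}\qquad\frac{Re}{Re_0}=Q_h,\qquad Re_0=4\pi Tu\delta .\tag{3}$$

This is our main subject. The second Reynolds number, $Re_\perp$, is built from $\eta_\perp/(\rho+p_\perp)$. It is less sharply defined, because momentum in the plane is not conserved in an external field and $p_\perp$ depends on a renormalization scale. It is the direct counterpart of the number in [3], however, so we bound it too.

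The difficulty is that $Q_h$ depends on the whole geometry between the horizon and the boundary. Even the simplest example, the D'Hoker–Kraus magnetic brane [10] dual to the $\mathcal N=4$ plasma, is not known in closed form. Critelli et al. [7] computed its $Q_h$ numerically and found only a small effect at collider field strengths. They asked whether non-conformal plasmas behave in the same way. One such model was then treated numerically in [9]. Other work gives low-temperature scaling laws [8], or relates anisotropic viscosities to other transport coefficients [11, 12]. We know of no earlier model-independent upper bound on $Q_h$ in terms of the field and the thermodynamic variables.

## 2. Holographic Bounds on $Re$: Generalities and Results

We set the AdS radius to unity and consider the action

$$I=\frac1{16\pi G}\int d^5x\sqrt{-g}\,\Big[R-\tfrac12K_{IJ}(\varphi)\,\partial\varphi^I\!\cdot\partial\varphi^J-V(\varphi)-Z(\varphi)F^2\Big].\tag{4}$$

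There may be any number of scalars, with $K_{IJ}$ positive definite and $Z>0$. The plasma is described by

$$ds^2=-e^{2a}dt^2+e^{2b}(dx^2+dz^2)+e^{2c}dy^2+dr^2,\qquad F=B\,dz\wedge dx,\tag{5}$$

where $B>0$ and $a,b,c,\varphi^I$ depend only on $r$. There is a smooth horizon at $r=r_h$, with temperature $T>0$. As $r\to\infty$, the functions $a-r$, $b-r$, $c-r$ and their first derivatives tend to zero, while $V\to-12$ and $Z\to1$. The scalars may have sources, so the boundary theory need not be conformal.

Let $Z_*$ be the supremum of $Z$ outside the horizon, and define

$$\lambda=\frac{Z_*B^2}{16\pi G\,Ts}.\tag{6}$$

Our results are as follows.

**(I)** *For every choice of $K_{IJ}$, $V$ and $Z$,*

$$1<\frac{Re}{Re_0}\le\Big(1+\frac{\pi^2}{9}\lambda\Big)^{3/2}.\tag{7}$$

**(II)** *Let $\Phi(\lambda)$ be the value of $Re/Re_0$ for the magnetic brane, that is, for $V=-12$, $Z=1$ and no scalars. Every solution with $V\le-12$ outside the horizon satisfies*

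$$\frac{Re}{Re_0}\le\Phi(\lambda)<1+\frac{\pi^2}{6}\lambda .\tag{8}$$

*The first inequality is an equality only if the metric is that of the magnetic brane.*

**(III)** *There is exactly one magnetic brane of the form (5) for each $B>0$ and $T>0$. Both $\lambda$ and $\Phi$ are continuous, strictly increasing functions of $B/T^2$, and $\lambda$ takes every positive value. Moreover,*

$$\Phi\ge1+\lambda,\qquad\Phi\ln\Phi\ge\frac{\pi^2}{6}\lambda,\qquad\Phi(\Phi-1)\ge\frac43\lambda^2 .\tag{9}$$

**(IV)** *The Reynolds number in the reaction plane obeys the bound (16) below. In the four-dimensional setting of [3], with any dilaton potential and coupling, it obeys the sharp bound (18).*

Thus $\Phi$ is the optimal bound at every $\lambda$. Equations (8) and (9) give $\Phi=1+\pi^2\lambda/6+O(\lambda^2)$, so the first-order coefficients in (7) and (8) cannot be reduced. They also show that linear growth is the correct behaviour in strong fields.

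The hypothesis of (II) is a common one. For example, potentials $V=-12\cosh\gamma\varphi+\beta\varphi^2$ are used to imitate the QCD equation of state [13]. They satisfy it whenever the dual operator is relevant, since then $\beta<6\gamma^2$.

## 3. Holographic Bounds on $Re$: Specifics

Put

$$\sigma=a+2b+c,\qquad v=-V/12,\qquad q=ZB^2e^{-4b},\qquad \Box=e^{-\sigma}\partial_r\,e^\sigma\partial_r,$$

and let a prime denote $d/dr$. The Einstein equations are

$$R_{MN}=\tfrac12K_{IJ}\partial_M\varphi^I\partial_N\varphi^J-4v\,g_{MN}+Z\big(2F_{MP}F_N{}^P-\tfrac13g_{MN}F^2\big).$$

Since $R^t{}_t=-\Box a$, and similarly for $b$ and $c$, they give

$$\Box a=\Box c=4v+\tfrac23q,\qquad\Box b=4v-\tfrac43q .\tag{10}$$

The first equality yields a conserved quantity, which we evaluate at the horizon:

$$e^\sigma(a'-c')=k,\qquad k=2\pi Te^{2b_h+c_h}=8\pi G\,Ts .\tag{11}$$

Thus $\lambda=Z_*B^2/2k$, and $\xi\equiv e^{2(a-c)}$ increases from 0 at the horizon to 1 at infinity.

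The anisotropy $Q=e^{2(b-c)}$ obeys $\Box\ln Q=-4q<0$, and $e^\sigma$ vanishes at the horizon. Therefore $Q$ decreases strictly to 1, which proves the left side of (7).

### The bound for an arbitrary potential

We begin with the argument underlying the holographic $c$-theorem ([14]; see [15] for an anisotropic version). Let $A=(2b+c)/3$ and $\Theta=e^{A-a}A'$. The null energy condition and $2b'^2+c'^2\ge3A'^2$ give

$$0\le R^r{}_r-R^t{}_t=3a'A'-3A''-2b'^2-c'^2\le-3e^{a-A}\,\Theta' .$$

Since $\Theta\to1$ at infinity, $\Theta\ge1$ everywhere. In particular $A'>0$.

Now introduce a radial coordinate $\tau$ that runs from 0 at the boundary to $\tau_h$ at the horizon. Using $A=c+\frac13\ln Q$ and the fact that $Q$ decreases, we have

$$\tau\equiv\int_r^\infty\xi e^{-\sigma}dr=\int_r^\infty\frac{Q^{2/3}e^{-4A}}{\Theta}A'\,dr\le\tfrac14Q^{2/3}e^{-4A}=\tfrac14Q^{-2/3}e^{-4c}.\tag{12}$$

In this coordinate $e^\sigma\partial_r=-\xi\partial_\tau$, and $e^{2\sigma}q=ZB^2\xi e^{4c}$. The equation for $Q$ becomes

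$$-\partial_\tau(\xi\,\partial_\tau\ln Q)=4ZB^2e^{4c}\le\frac{Z_*B^2}{\tau}\,Q^{-2/3}.\tag{13}$$

The potential has dropped out. For $Y=Q^{2/3}$ it follows that

$$-\partial_\tau(\xi\,\partial_\tau Y)=-\tfrac23Y\,\partial_\tau(\xi\,\partial_\tau\ln Q)-\frac{\xi(\partial_\tau Y)^2}{Y}\le\frac{2Z_*B^2}{3\tau}.$$

Integrating from the horizon, where $\xi\,\partial_\tau Y=0$, gives $\xi\,\partial_\tau Y\le\frac23Z_*B^2\ln(\tau_h/\tau)$. By (11), $\xi=2k(\tau_h-\tau)$. A second integration gives

$$Q_h^{2/3}-1\le\frac{2\lambda}{3}\int_0^{\tau_h}\frac{\ln(\tau_h/\tau)}{\tau_h-\tau}\,d\tau=\frac{\pi^2}{9}\lambda .\tag{14}$$

This proves (I).

### The reaction plane

Define $J=-\xi\,\partial_\xi\ln Q$. On a surface of constant $r$, the Brown–York tensor gives

$$\rho+p_\parallel=\frac{e^\sigma(a'-c')}{8\pi G}=Ts,\qquad\rho+p_\perp=\frac{e^\sigma(a'-b')}{8\pi G}=Ts\,(1+J).\tag{15}$$

Suppose here that $Z_*=1$, and that $Z-1$ decays as a power of $e^{-r}$. Counterterm contributions proportional to the induced metric cancel in (15). The logarithmic $F^2$ counterterm subtracts $4\lambda\ln(e^c/\mu)$ from $J$; this defines the renormalization scale $\mu$.

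Integrating (13) once, with $Q\ge1$, gives $J\le-\lambda\ln(1-\xi)$. At infinity, $(1-\xi)e^{4c}=2k\tau e^{4c}\to k/2$. Hence

$$\frac{Re_\perp}{Re_0}=\frac{\rho+p_\perp}{Ts}\le1+\lambda\ln\!\left[\Big(\frac{\mu}{\pi T}\Big)^4\frac{s_{\rm UV}}{s}\right],\tag{16}$$

where $s_{\rm UV}=(\pi T)^3/4G$ is the entropy density of the ultraviolet conformal theory.

The four-dimensional case is simpler. In the notation of [3], the metric is $-Udt^2+dr^2/U+f^2(d\psi^2+d\zeta^2)$, with $f'\to1$, and $P^*$ is the magnetic charge parameter. For any potential, the difference $R^\psi{}_\psi-R^t{}_t$ and the null energy condition give

$$\big[f^4(U/f^2)'\big]'=\frac{16\pi P^{*2}Z}{f^2},\qquad f''\le0 .\tag{17}$$

The bracket equals $4\pi Tf_h^2$ at the horizon. Call its limit at infinity $24\pi M^*$; this is proportional to $\rho+p_\perp$. For the black hole used in [3] the bracket is exactly $24\pi M^*-16\pi P^{*2}/r$, so $M^*$ is the mass parameter appearing there.

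The formulae of [3] are $\nu=f_h^2/16\pi M^*$ and $\nu_0=3/8\pi T$. Since $f'\ge1$, we have $\int dr/f^2\le1/f_h$, and therefore

$$\frac{Re_\perp}{Re_0}=\frac{6M^*}{Tf_h^2}=1+\frac{4P^{*2}}{Tf_h^2}\int_{r_h}^\infty\frac{Z\,dr}{f^2}\le1+\frac{4Z_*P^{*2}}{Tf_h^3}.\tag{18}$$

The Reissner–Nordström black hole gives equality. As $f_h^2$ is proportional to the entropy density, this is again a bound in terms of $B$, $T$ and $s$. This proves (IV).

## 4. The Magnetic Brane as the Extreme Case

We now use $\xi$ as the radial coordinate, and write

$$\epsilon=1-\xi,\qquad\mathcal D=\partial_\xi\,\xi\,\partial_\xi .$$

Regard $\sqrt\xi$ as the radius on the unit disc. Then $\mathcal D$ is a quarter of the Laplacian, and the horizon is the centre, an ordinary interior point. So $\mathcal D$ of a smooth function is non-positive at any maximum with $0\le\xi<1$.

Define $N=2e^{4b}/k$ and $W=N/Q$. From $e^\sigma\partial_r=2k\xi\partial_\xi$ and $e^{2\sigma}=\xi k^2W^2/4$ we get $\mathcal D=(W^2/16)\,\Box$. Equations (10) become

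$$\mathcal D\ln N=\frac{N}{Q^2}\Big(vN-\frac{4\lambda}{3}\frac{Z}{Z_*}\Big),\qquad-\mathcal D\ln Q=\lambda\frac{Z}{Z_*}\frac{N}{Q^2},\tag{19}$$

with $\epsilon N\to1$ and $Q\to1$ as $\xi\to1$.

For the magnetic brane, $v=Z=Z_*=1$. With $H=\lambda W/Q$, its equations can also be written

$$\mathcal D\ln W=W^2-\tfrac13H,\qquad-\mathcal D\ln Q=H.\tag{20}$$

We will use the identities

$$\mathcal D\ln\epsilon=-\frac1{\epsilon^2},\qquad\mathcal D\ln(1+\kappa\epsilon)=-\frac{\kappa(1+\kappa)}{(1+\kappa\epsilon)^2}.\tag{21}$$

The last fraction increases with $\kappa>0$, because its logarithmic derivative is at least $1/\kappa-1/(1+\kappa)$.

### Existence

Fix $\lambda>0$, and let $W_+=1/\epsilon+\lambda/3$. Let $\mathcal C$ be the set of continuous functions $H$ on $[0,1)$ with $0\le H\le\lambda W_+$. It is closed and convex in the topology of locally uniform convergence.

Given $H\in\mathcal C$, the function $1/\epsilon$ is a subsolution of the first equation in (20). The function $W_+$ is a supersolution, because (21) gives

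$$\mathcal D\ln W_+\le\epsilon^{-2}\le W_+(W_+-\lambda/3)\le W_+^2-H/3 .$$

Apply the method of sub- and supersolutions [16] on an exhausting sequence of discs. This produces a radial solution with

$$1/\epsilon\le W\le1/\epsilon+\lambda/3 .\tag{22}$$

It is unique in this range. Indeed, the ratio of two such solutions tends to 1 at the edge of the disc, and a positive maximum of $\ln(W_1/W_2)$ would have $\mathcal D\ln(W_1/W_2)=W_1^2-W_2^2>0$.

Solve the second equation by

$$J(\xi)=\int_0^\xi H\,d\xi,\qquad\ln Q(\xi)=\int_\xi^1\frac{J}{\xi}\,d\xi .\tag{23}$$

Here $J$ grows at most logarithmically, so $Q\ge1$ and $Q\to1$ at the edge.

The map $H\mapsto\lambda W/Q$ therefore takes $\mathcal C$ into itself. Its image has locally uniformly bounded derivatives, and so is relatively compact. The map is continuous, by the uniqueness of $W$ and dominated convergence in (23). The Schauder–Tychonoff theorem supplies a fixed point. This solves (20), and is smooth by elliptic regularity.

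For any $k>0$, define a metric and a field by

$$e^{4b}=\frac{kN}{2},\quad e^{2c}=\frac{e^{2b}}{Q},\quad e^{2a}=\xi e^{2c},\quad dr=\frac{W\,d\xi}{4\sqrt\xi},\quad B^2=2k\lambda .\tag{24}$$

These satisfy (10). They have a smooth horizon and, by (20), (22) and (23), the required asymptotics. With $\Gamma=\xi\,\partial_\xi\ln W$, the remaining ($rr$) Einstein equation reads

$$3\Gamma^2+3\Gamma-J^2-J=\xi\,(3W^2-2H).$$

Both sides vanish at $\xi=0$. Their derivatives agree, by (20) and $\xi\,\partial_\xi H=(\Gamma+J)H$. Thus a magnetic brane exists for every $\lambda$.

On any magnetic brane, $N\to\infty$ at the edge, so $N$ has an interior minimum. Evaluating (19) there shows that everywhere

$$N\ge\tfrac43\lambda,\qquad\text{equivalently}\qquad W^2\ge\tfrac43H .\tag{25}$$

### Comparison

The next statement is the central step. It adapts to a pair of equations the maximum-principle argument used by Ahlfors [17] for the Schwarz lemma.

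*Let $(\bar N,\bar Q)$ be a magnetic brane with parameter $\lambda$. Suppose that positive functions $N,Q$ satisfy*

$$\mathcal D\ln N\ge\frac{N(N-4\lambda/3)}{Q^2},\qquad-\mathcal D\ln Q\le\frac{\lambda N}{Q^2},\tag{26}$$

*and that $N/\bar N$ and $Q/\bar Q$ have limits at most 1 as $\xi\to1$. Then $N\le\bar N$ and $Q\le\bar Q$ everywhere.*

Let $M$ be the larger of $\sup(N/\bar N)$ and $\sup(Q/\bar Q)$, and suppose that $M>1$. One of the two ratios then attains $M$ at an interior point.

If it is $Q/\bar Q$, then at that point $Q=M\bar Q$ and $N\le M\bar N$, so

$$\mathcal D\ln\frac{Q}{\bar Q}\ge\frac{\lambda\bar N}{\bar Q^2}\Big(1-\frac1M\Big)>0 .$$

If it is $N/\bar N$, then $Q\le M\bar Q$, and $N=M\bar N>4\lambda/3$ by (25). So

$$\mathcal D\ln\frac{N}{\bar N}\ge\frac{\bar N(\bar N-4\lambda/3M)-\bar N(\bar N-4\lambda/3)}{\bar Q^2}=\frac{4\lambda\bar N}{3\bar Q^2}\Big(1-\frac1M\Big)>0 .$$

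Neither is possible at a maximum, and the statement follows.

When $V\le-12$ we have $v\ge1$, so (19) implies (26). Hence $Q_h\le\bar Q(0)=\Phi(\lambda)$, which is the first inequality in (8).

To settle the case of equality, put $S=\ln(\bar Q/Q)\ge0$. Since $N\le\bar N$,

$$\mathcal DS\le\lambda\bar N\bar Q^{-2}(e^{2S}-1).$$

The right side is locally bounded by a constant times $S$. If $S(0)=0$, the strong maximum principle gives $S\equiv0$. The second equation in (19) then gives $(Z/Z_*)N=\bar N$, which forces $Z=Z_*$ and $N=\bar N$.

### Uniqueness and monotonicity

Comparing two magnetic branes with the same $\lambda$, in both orders, shows that they have the same $N$ and $Q$.

Now take $\lambda_1<\lambda_2$. The first brane solves (19) with $\lambda=\lambda_2$, $v=1$ and $Z/Z_*$ replaced by $\lambda_1/\lambda_2$. Hence $N_1\le N_2$ and $Q_1\le Q_2$, and the equality case gives $\Phi(\lambda_1)<\Phi(\lambda_2)$.

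In the other direction, $(\lambda_1/\lambda_2)(N_2,Q_2)$ solves the $\lambda_1$ equations with smaller boundary values. It therefore lies below $(N_1,Q_1)$. These two comparisons show that $N(0)$ and $\Phi$ are continuous in $\lambda$.

It remains to relate $\lambda$ to $B/T^2$. Write $W_0=W(0)$. Regularity of (24) at the horizon gives $e^{c_h}=\pi TW_0$, and (11) then gives

$$\frac{B^2}{4\pi^4T^4}=\lambda\,\Phi W_0^3=\lambda\,X(0)^3,\qquad X\equiv Q^{1/3}W .\tag{27}$$

By (20),

$$\mathcal D\ln X=E(X,Q,\lambda)\equiv X^2Q^{-2/3}-\tfrac23\lambda XQ^{-4/3}.$$

The function $E$ decreases with $\lambda$. Wherever $N=XQ^{2/3}\ge4\lambda/3$, it also satisfies

$$Q\,\partial_QE=-\tfrac23W^2\Big(1-\frac{4\lambda}{3N}\Big)\le0,\qquad X\,\partial_XE=2W^2\Big(1-\frac{\lambda}{3N}\Big)>0 .$$

At a point where $X_1>X_2$, we would therefore have

$$E(X_1,Q_1,\lambda_1)\ge E(X_1,Q_2,\lambda_1)>E(X_1,Q_2,\lambda_2)>E(X_2,Q_2,\lambda_2).$$

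The condition on $N$ holds along the first and last steps by (25), applied to the first and second brane respectively. So $\ln(X_1/X_2)$, which vanishes at the edge, has no positive maximum. Hence $X_1\le X_2$.

The right side of (27) is thus continuous and strictly increasing in $\lambda$. Since $X(0)$ is non-decreasing and at least 1, it runs from 0 to $\infty$. Consequently $B/T^2$ determines $\lambda$, and $B$ then determines $k$. This proves (III), apart from (9).

### Explicit bounds on $\Phi$

We first show that on the magnetic brane $Q$ is concave in $\xi$. By (20) and (25),

$$\mathcal D\ln H=W^2+\tfrac23H\ge2H,$$

and integration gives $\xi\,\partial_\xi H\ge2JH$. The function $\Psi=\xi H-J-J^2$ vanishes at $\xi=0$, and $\partial_\xi\Psi=\xi\,\partial_\xi H-2JH\ge0$. Therefore $\partial_\xi^2Q=-Q\Psi/\xi^2\le0$.

Put $\kappa=\Phi-1$. A concave function lies above its chord and below its tangent, and $\partial_\xi Q(0)=-\lambda W_0$. So

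$$Q\ge1+\kappa\epsilon,\qquad\kappa\ge\lambda W_0 .\tag{28}$$

Since $W_0\ge1$ and $\Phi W_0\ge4\lambda/3$, the first and third inequalities in (9) follow.

Next put $\omega=\epsilon W\ge1$ and $g(\epsilon)=-\ln(1-\epsilon)/\epsilon$, and write $\zeta_2=\int_0^1g\,d\epsilon=\pi^2/6$. Exchanging the integrations in (23) gives

$$\ln\Phi=\lambda\int_0^1\frac{g\,\omega}{Q}\,d\epsilon .\tag{29}$$

As $Q\le\Phi$, this proves the second inequality in (9).

Finally we prove $\kappa<\zeta_2\lambda$. Suppose instead that $\lambda\le\kappa/\zeta_2$, and define $\theta=\lambda\epsilon/(1+\kappa\epsilon)$, so that $\theta<1$. By (20), (21) and (28),

$$\epsilon^2\,\mathcal D\ln\omega\ge\omega^2-\tfrac13\theta\omega-1 .\tag{30}$$

We compare $\omega$ with

$$\omega_+=1+\frac{\theta}{5}=\frac{1+(\kappa+\lambda/5)\epsilon}{1+\kappa\epsilon}.$$

The remark after (21) gives $\mathcal D\ln\omega_+\le0$. Also,

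$$\omega_+^2-\tfrac13\theta\omega_+-1=\frac{\theta}{15}-\frac{2\theta^2}{75}\ge0 .$$

At a positive maximum of $\ln(\omega/\omega_+)$, the left side of (30) would thus be non-positive and the right side positive. Both functions tend to 1 at the edge, so $\omega\le\omega_+$.

Insert this, (28) and $\lambda\le\kappa/\zeta_2$ into (29). Using $\ln\Phi=\int_0^1\kappa\,d\epsilon/(1+\kappa\epsilon)$, we obtain

$$\int_0^1\frac{\zeta_2-g}{1+\kappa\epsilon}\,d\epsilon\le\frac{\kappa}{5\zeta_2}\int_0^1\frac{\epsilon\,g}{(1+\kappa\epsilon)^2}\,d\epsilon .$$

The numerator on the left has primitive $\zeta_2\epsilon-\mathrm{Li}_2(\epsilon)$, which vanishes at both ends. Integration by parts gives

$$\int_0^1\frac{h(\epsilon)\,d\epsilon}{(1+\kappa\epsilon)^2}\le0,\qquad h(\epsilon)=\zeta_2\epsilon-\mathrm{Li}_2(\epsilon)+\frac{\ln(1-\epsilon)}{5\zeta_2}.\tag{31}$$

The function $h$ is concave, vanishes at 0, and tends to $-\infty$ at 1. Since $\int_0^1\mathrm{Li}_2\,d\epsilon=\zeta_2-1$, its integral is

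$$\int_0^1h\,d\epsilon=1-\frac{\pi^2}{12}-\frac{6}{5\pi^2}>0.05 .$$

So $h$ changes sign exactly once, from positive to negative, at some $\epsilon_0$. The weight in (31) is decreasing, so the integral there is at least $(1+\kappa\epsilon_0)^{-2}\int_0^1h\,d\epsilon>0$. This contradiction completes the proof of (II).

## 5. The Reynolds Number at RHIC and the LHC

To apply the bounds, we must relate the bulk field to the physical field $eB_{\rm ph}$. We do this in the standard way [18], by matching the ultraviolet logarithm in the current two-point function to that of free quarks:

$$\frac{B^2}{4\pi G}=\frac{N_c\sum_fq_f^2}{6\pi^2}\,(eB_{\rm ph})^2 .$$

For three flavours $N_c\sum_fq_f^2=2$. Newton's constant cancels from $\lambda$, and (8) becomes

$$\frac{Re}{Re_0}<1+Z_*\frac{(eB_{\rm ph})^2}{72\,Ts}.\tag{32}$$

We use the inputs of [3], including its largest fields, with $m_\pi=140$ MeV. The energy density is $\rho\approx3.06\times10^{10}\ \mathrm{MeV}^4$ at RHIC, and 2.3 times larger at the LHC. We replace $Ts=\rho+p_\parallel$ by $\rho$, which only weakens the bounds. For $Z_*=1$, substitution gives the following, with the bounds rounded upwards.

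| | $T$ (MeV) | $eB_{\rm ph}/m_\pi^2$ | $\lambda$ at most | Bound (7) | Bound (8) | $Re/Re_0$ in [3] |
|---|---|---|---|---|---|---|
| RHIC | 220 | 10 | 0.0107 | 1.018 | 1.018 | 3.37 |
| LHC | 300 | 70 | 0.227 | 1.40 | 1.38 | 8.20 |

Equation (3) gives $Re_0\approx28$ and $38$ respectively. These exceed the values in [3] by the factor $(\rho+p)/\rho=3/2$ of the fluid considered there. *For every potential, then, $Re\lesssim29$ at RHIC and $Re\lesssim54$ at the LHC, even at the largest fields.*

We add four remarks.

- **The large enhancements of [3] are hard to reproduce in three spatial dimensions.** By (7), the values in the last column would require $Z_*>100$ at RHIC and $Z_*>12$ at the LHC. In the reaction plane, (16) could allow the RHIC value only if the logarithm exceeded 200.

- **The bounds can be checked against published numerics.** For the $\mathcal N=4$ plasma with $\sqrt3B/T^2=10$, the left side of (27) is $0.0856$. Equations (8), (9) and (22) then give $0.068<\lambda<0.086$ and $0.87<4\pi\eta_\parallel/s<0.91$. Critelli et al. [7] report a value of about 0.9.

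- **The result replaces the KSS bound in a magnetic field.** By (2), under the hypothesis of (II),
$$\frac{1}{4\pi\,(1+\pi^2\lambda/6)}<\frac{\eta_\parallel}{s}<\frac1{4\pi}.$$
Within that class, this answers the question raised in [7]: at given $\lambda$, breaking conformal symmetry cannot increase the violation.

- **The bound (14) on $Q_h$ survives at finite chemical potential.** Add any matter that obeys the null energy condition and has equal pressures along $x,y,z$, such as a radial electric field. Equations (12) and (13) are unchanged. The left side of (11) is now non-decreasing from its horizon value $k$. So $\xi\ge2k(\tau_h-\tau)$, which is all that (14) requires.

## 6. Conclusion

A magnetic field raises the Reynolds number (3) of every plasma in the class (4), in agreement with the trend found in [3]. The increase is limited by the single ratio $\lambda$. If the potential stays at or below its ultraviolet value, the $\mathcal N=4$ plasma is the exact extreme case at every field strength.

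The proofs apply to static, homogeneous solutions of two-derivative gravity. They do not address finite-coupling corrections, the stability of these solutions, or the decay of the field in a real collision. We have also not determined whether the sharp bound (8) holds without the condition $V\le-12$. At collider field strengths that question has little numerical importance, since for the inputs above (7) and (8) differ by less than 2%.
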